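\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corr}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ddbar}{i\partial\bar\partial}
\numberwithin{equation}{section}

\begin{document}
\title[On the diameter along the K\"ahler-Ricci flow]{On the diameter along the K\"ahler-Ricci flow on minimal models of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of a theorem of B. Guo: on a projective manifold with big and nef canonical bundle, a lower Ricci bound along the normalized K\"ahler-Ricci flow forces an upper bound on the diameter. The proof averages the lengths of straight segments in coordinate balls and compares the result with the Bishop-Gromov inequality. It uses no Monge-Amp\`ere equation and no limit space. We also deduce, in a few lines, the theorem of Tosatti-Zhang that such a flow can be of Type III only if the canonical bundle is ample.
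\end{abstract}

\maketitle

\section{Introduction}

Since the work of Cao (\cite{C}) and Tsuji (\cite{Ts}), Hamilton's Ricci flow (\cite{H}) has served to produce canonical metrics on K\"ahler manifolds. In the program of Song-Tian (\cite{ST}), the flow on a minimal model should approach the canonical model as a metric space, and a basic step is to keep its diameter under control.

Let $X$ be a connected projective manifold of dimension $n$ whose canonical bundle $K_X$ is big and nef. For any K\"ahler metric $\omega_0$, the normalized K\"ahler-Ricci flow
\begin{equation}\label{KRF}
\frac{\partial \omega}{\partial t}=-\ric(\omega)-\omega,\qquad \omega(0)=\omega_0,
\end{equation}
has a solution for all $t\ge 0$ (\cite{Ts,TZh}). The purpose of this note is to give a simple proof of the main theorem of \cite{G}.

\begin{theorem}[Guo]\label{thm:1}
Let $X$ be as above and let $\omega(t)$ solve \eqref{KRF}. Suppose there is a number $K>0$ with
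$$\ric(\omega(t))\ge -K\omega(t)\quad\text{for all } t\ge 0.$$
Then $\sup_{t\ge 0}\diam(X,\omega(t))<\infty$.
\end{theorem}

The idea is the following. Let $D$ be the diameter at time $t$. By volume comparison and the bound $\omega(t)^n\le C\omega_0^n$, every unit ball of $\omega(t)$ has measure at least $e^{-C(1+D)}$ for the \emph{fixed} volume form $\omega_0^n$. On the other hand, for a K\"ahler metric whose class is bounded, two sets of measure at least $\delta$ lie within distance $C\sqrt{1+\log(1/\delta)}$ of each other (Proposition \ref{prop:key}). Hence $D\le C\sqrt{1+D}$.

\begin{remark}
The only analytic estimates quoted in the proof are the Bishop-Gromov inequality, the Poincar\'e inequality of the fixed metric $\omega_0$, and the maximum principle for the scalar curvature. As in \cite{G}, Kawamata's base point free theorem is not used.
\end{remark}

The proof in \cite{G} goes through the structure theory of limits of almost K\"ahler-Einstein manifolds, pseudolocality, $L^2$ estimates, and degenerate Monge-Amp\`ere flows on a blow-up of $X$. The Ricci hypothesis was later removed, first in low dimensions (\cite{GSW,TZl}), and then in general by Wang (\cite{W}), using local entropy and the geometry of the canonical model. Jian-Song (\cite{JS}) treated semi-ample $K_X$, and the estimates of Guo-Phong-Song-Sturm (\cite{GPSS1,GPSS2}), Guedj-T\^o (\cite{GT}) and Vu (\cite{V}) cover all nef $K_X$. These theorems are stronger than Theorem \ref{thm:1}, and we do not recover them. The shortest earlier routes to Theorem \ref{thm:1} that we know of are the method of Fu-Guo-Song (\cite{FGS}, see also \cite{GGZ}), which uses a lower Ricci bound, and the recent proof of the uniform Sobolev inequality by Guo-Song-Sturm (\cite{GSS}), which does not. Both solve an auxiliary Monge-Amp\`ere equation by Yau's theorem (\cite{Y}), and both need a version of Ko\l odziej's $L^\infty$ estimate (\cite{Ko}) that is uniform as the class degenerates. Here a calculus lemma on the Euclidean ball (Lemma \ref{lem:local}) takes the place of these two theorems.

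The ingredients of our argument have clear antecedents. Estimating distances by averaging over segments and using the cohomology class goes back to Demailly-Peternell-Schneider (\cite{DPS}). It was combined with volume comparison in the Calabi-Yau setting in \cite{To,LT,CL}, where a bound on the mean distance is enough. When $K>0$, volume comparison loses an exponential factor, and we need a Gaussian bound instead. That bound, Proposition \ref{prop:key}, is not new as a statement. It follows from the Moser-Trudinger inequality of Dinh-Marinescu-Vu (\cite{DMV}) on the Dinh-Sibony space, once distance functions are viewed as in \cite{Li,V}. The proof in \cite{DMV} slices currents and applies Moser's inequality in the plane; we give a direct proof that needs neither. Finally, playing Gaussian concentration against volume comparison is a known way to bound the diameter in terms of a logarithmic Sobolev constant (see Ledoux \cite{Le}). What this note adds is the direct proof of Proposition \ref{prop:key}, and the observation that this concentration estimate for a fixed measure already yields Theorem \ref{thm:1}.

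\begin{corr}\label{cor:1}
In the situation of Theorem \ref{thm:1}, there is $c>0$ such that
$$\vol_{g(t)}B_{g(t)}(x,r)\ge c\,r^{2n}\quad\text{for all } x\in X,\ 0<r\le 1,\ t\ge 0,$$
and the family $(X,g(t))$ is precompact in the Gromov-Hausdorff topology.
\end{corr}

The identification of the limit with the canonical model is a separate matter, for which we refer to \cite{G,W,LTZ}.

The flow is said to be of Type III if the curvature tensor of the solution of \eqref{KRF} is bounded on $X\times[0,\infty)$. The next result is due to Tosatti-Zhang (\cite{TZ}), and was reproved analytically in \cite{G}. It follows quickly from Corollary \ref{cor:1}.

\begin{theorem}[Tosatti-Zhang]\label{thm:2}
Let $X$ be as above. If some solution of \eqref{KRF} is of Type III, then $K_X$ is ample.
\end{theorem}

We write $g=\omega(\cdot,J\cdot)$ for the Riemannian metric of a K\"ahler form $\omega$, and
$$\mu=\frac{\omega_0^n}{\int_X\omega_0^n}$$
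for the fixed probability measure on $X$. The letter $C$ denotes positive constants whose value may change, but which never depend on $t$.

\section{Preliminaries}

We collect the textbook facts that will be used. First, a nef line bundle is big exactly when its top self-intersection is positive (\cite[Theorem 2.2.16]{La}). Thus $c_1(K_X)^n>0$.

Second, the compact connected manifold $(X,g_0)$ has a Poincar\'e inequality: there is $C=C(X,\omega_0)$ such that every Lipschitz function $f$ with $\int_X f\,d\mu=0$ satisfies
\begin{equation}\label{eqn:P}
\int_X f^2\,d\mu\le C\int_X|\nabla f|_{g_0}^2\,d\mu .
\end{equation}

Third, we need volume comparison (see \cite{Pe}).

\begin{theorem}[Bishop-Gromov]
Let $(M,g)$ be a complete Riemannian manifold of dimension $m\ge 2$ with $\ric\ge -Kg$, $K>0$, and put $v(r)=\int_0^r\sinh^{m-1}\big(s\sqrt{K/(m-1)}\big)\,ds$. Then for each $x\in M$ the ratio $\vol_g B_g(x,r)/v(r)$ is nonincreasing in $r$.
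\end{theorem}

If $M=X$ has diameter $D$, then $X=B_g(x,D+1)$. Since $v(r)\ge C^{-1}r^{2n}$ and $v(D+1)\le e^{C(1+D)}$, we get
\begin{equation}\label{eqn:BG}
\vol_g B_g(x,r)\ge e^{-C(1+D)}\,r^{2n}\,\vol_g(X),\qquad 0<r\le 1,
\end{equation}
with $C=C(n,K)$.

\section{Estimates along the flow}

The flow enters the proof of Theorem \ref{thm:1} only through the following well-known bounds, which need no curvature hypothesis. Let $R=\tr_\omega\ric(\omega)$ and $\Delta_\omega=\tr_\omega\ddbar$.

\begin{lemma}\label{lem:flow}
There is $C>0$ such that for all $t\ge 0$,
\begin{enumerate}[label=(\roman*)]
\item $\int_X\omega(t)^n\ge C^{-1}$ and $\int_X\tr_{\omega_0}\omega(t)\,d\mu\le C$;
\item $R+n\ge -Ce^{-t}$ and $\omega(t)^n\le C\omega_0^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{KRF},
\begin{equation}\label{eqn:class}
[\omega(t)]=e^{-t}[\omega_0]+(1-e^{-t})\,2\pi c_1(K_X).
\end{equation}
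So the first integral is a positive continuous function of $t$ with limit $(2\pi)^nc_1(K_X)^n>0$. The second equals $n\,[\omega(t)]\cdot[\omega_0]^{n-1}/[\omega_0]^n$, which is bounded.

(ii) Put $S=R+n$. The evolution equations of the volume form and of the scalar curvature, $\partial_tR=\Delta_\omega R+|\ric|^2+R$, can be written as
\begin{equation}\label{eqn:evol}
\partial_t\,\omega^n=-S\,\omega^n,\qquad (\partial_t-\Delta_\omega)S=|\ric(\omega)+\omega|^2-S .
\end{equation}
Thus $(\partial_t-\Delta_\omega)(e^tS)\ge 0$, and $S\ge -Ce^{-t}$ by the maximum principle. Then $\partial_t\log(\omega^n/\omega_0^n)\le Ce^{-t}$, and we integrate in $t$.
\end{proof}

\section{Estimates on small sets}

Neither the flow nor curvature plays a role in this section. Let $B_r\subset\mathbb C^n$ be the Euclidean ball of radius $r$ about the origin, let $\Delta$ be the Euclidean Laplacian, and let $\lambda$ be Lebesgue measure, scaled so that $\lambda(B_1)=1$. A K\"ahler metric on $B_3$ can be written as $\omega=2\ddbar\rho$ with $\rho$ smooth and real. The $\omega$-length $|\xi|_z$ of a vector $\xi\in\mathbb C^n=\mathbb R^{2n}$ at the point $z$ then satisfies
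\begin{equation}\label{eqn:length}
|\xi|_z^2=4\sum_{j,k}\rho_{j\bar k}(z)\,\xi^j\overline{\xi^k}\le |\xi|^2\,\Delta\rho(z),
\end{equation}
because the eigenvalues of a positive Hermitian matrix are at most its trace.

\begin{lemma}\label{lem:local}
Let $u\ge 0$ be a function on $B_3$ which is $1$-Lipschitz for $\omega$, and put $a=\int_{B_2}\Delta\rho\,d\lambda$. If $E\subset B_1$ has measure $\delta=\lambda(E)>0$, then
$$\inf_E u\le\int_{B_2}u\,d\lambda+\sqrt a+\sqrt{a\log(1/\delta)}.$$
\end{lemma}

\begin{proof}
For $x\in E$ and $\xi\in B_1$, the segment from $x$ to $x+\xi$ lies in $B_2$, and
$$u(x)\le u(x+\xi)+\int_0^1|\xi|_{x+r\xi}\,dr .$$
Average over $(x,\xi)\in E\times B_1$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eqn:average}
\inf_E u\le\int_{B_2}u\,d\lambda+\int_0^1\sqrt{Q(r)}\,dr,\qquad
Q(r):=\frac1\delta\int_E\int_{B_1}|\xi|^2_{x+r\xi}\,d\lambda(\xi)\,d\lambda(x).
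\end{equation}
We claim that
\begin{equation}\label{eqn:two}
Q(r)\le \frac a\delta\quad(0\le r\le 1),\qquad\qquad \int_0^1 Q(r)\,r\,dr\le a .
\end{equation}
The first bound follows from \eqref{eqn:length} by integrating in $x$ first. For the second, fix $x\in E$ and consider the smooth function of one complex variable
$$F(\zeta)=\int_{B_1}\rho(x+\zeta\xi)\,d\lambda(\xi),\qquad |\zeta|<2 .$$
It depends only on $r=|\zeta|$, because $B_1$ and $\lambda$ are invariant under $\xi\mapsto e^{i\theta}\xi$. So its Laplacian $4F_{\zeta\bar\zeta}$ equals $r^{-1}(rF')'$. By the chain rule and \eqref{eqn:length}, it also equals $\int_{B_1}|\xi|^2_{x+\zeta\xi}\,d\lambda(\xi)$. Therefore
\begin{equation}\label{eqn:LJ}
\begin{aligned}
\int_0^1\int_{B_1}|\xi|^2_{x+r\xi}\,d\lambda(\xi)\,r\,dr=F'(1)
&=\int_{B_1}\xi\cdot\nabla\rho(x+\xi)\,d\lambda(\xi)\\
&=\int_{B_1}\frac{1-|\xi|^2}{2}\,\Delta\rho(x+\xi)\,d\lambda(\xi)\le a,
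\end{aligned}
\end{equation}
where we integrated by parts using $\xi=-\nabla\frac{1-|\xi|^2}{2}$. Averaging over $x\in E$ proves the claim.

Now split the integral in \eqref{eqn:average} at $r=\delta\le 1$. By \eqref{eqn:two} and the Cauchy-Schwarz inequality,
\[
\int_0^1\sqrt{Q}\,dr\le\delta\sqrt{\frac a\delta}+\Big(\int_\delta^1Q\,r\,dr\Big)^{1/2}\Big(\int_\delta^1\frac{dr}{r}\Big)^{1/2}\le\sqrt a+\sqrt{a\log(1/\delta)}.\qedhere
\]
\end{proof}

\begin{remark}
The identity in \eqref{eqn:LJ} is a form of the classical Lelong-Jensen formula. It is the one step of the lemma that requires $\omega$ to be closed.
\end{remark}

\begin{prop}\label{prop:key}
There is a constant $C_0=C_0(X,\omega_0)$ with the following property. Let $\omega$ be any K\"ahler metric on $X$, put $A=\int_X\tr_{\omega_0}\omega\,d\mu$, and let $f$ be $1$-Lipschitz for $\omega$ with $\int_Xf\,d\mu=0$. Then every measurable set $E\subset X$ with $\mu(E)>0$ satisfies
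$$\inf_E|f|\le C_0\sqrt{A\Big(1+\log\frac1{\mu(E)}\Big)} .$$
\end{prop}

\begin{proof}
In this proof the constants depend only on $(X,\omega_0)$. Since $\omega\le(\tr_{\omega_0}\omega)\,\omega_0$, we have $|\nabla f|^2_{g_0}\le\tr_{\omega_0}\omega$ almost everywhere. Hence \eqref{eqn:P} gives $\int_X|f|\,d\mu\le C\sqrt A$.

Fix finitely many holomorphic charts with image $B_3$ whose unit balls cover $X$. On each $B_2$ the metric $\omega_0$ is uniformly equivalent to the Euclidean one, so in the notation of Lemma \ref{lem:local},
$$a\le CA,\qquad\int_{B_2}|f|\,d\lambda\le C\sqrt A .$$
In at least one of the charts, $\lambda(E\cap B_1)\ge\mu(E)/C$. Apply Lemma \ref{lem:local} in that chart to the function $u=|f|$ and the set $E\cap B_1$.
\end{proof}

\section{Proof of Theorems}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Fix $t\ge 0$, write $g=g(t)$, and choose $p,q\in X$ with $d_g(p,q)=D:=\diam(X,g)$. By Lemma \ref{lem:flow} and \eqref{eqn:BG}, for every $x\in X$,
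\begin{equation}\label{eqn:ball}
\mu(B_g(x,1))\ge C^{-1}\vol_gB_g(x,1)\ge e^{-C(1+D)} .
\end{equation}
Let $f=d_g(p,\cdot)-\int_Xd_g(p,\cdot)\,d\mu$. We apply Proposition \ref{prop:key} with $E=B_g(x,1)$, noting that $A\le C$ by Lemma \ref{lem:flow}. This gives
$$|f(x)|\le 1+\inf_{B_g(x,1)}|f|\le C\sqrt{1+D}\qquad\text{for all }x\in X.$$
Hence $D=f(q)-f(p)\le 2C\sqrt{1+D}$, and so $D\le 4C^2+1$, with $C$ independent of $t$.
\end{proof}

\begin{remark}
The argument takes place at a single time. It bounds the diameter of any K\"ahler metric $\omega$ on a compact connected K\"ahler manifold $(X,\omega_0)$ in terms of a lower Ricci bound, an upper bound for $[\omega]\cdot[\omega_0]^{n-1}$, and an $L^s(\mu)$ bound, $s>1$, for the density of $\omega^n/\int_X\omega^n$. Indeed, the lower bound for $\mu(B_g(x,1))$ in \eqref{eqn:ball} then follows from \eqref{eqn:BG} and H\"older's inequality. Estimates of this kind were obtained by Monge-Amp\`ere methods in \cite{FGS}.
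\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:1}]
The volume bound follows from \eqref{eqn:BG}, Theorem \ref{thm:1} and Lemma \ref{lem:flow}(i). By Gromov's theorem (see \cite{Pe}), closed manifolds of a given dimension with a common lower Ricci bound and a common diameter bound form a precompact family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Put $\alpha=\ric(\omega)+\omega$, $S=R+n$ and $V(t)=\int_X\omega(t)^n$. By \eqref{eqn:class}, $V$ is a polynomial in $e^{-t}$, so $V$ is bounded and $V',V''\to0$ as $t\to\infty$. Differentiating $V$ twice with \eqref{eqn:evol}, we find
$$\int_XS\,\omega^n=-V',\qquad\int_X|\alpha|^2\omega^n=\int_XS^2\omega^n-V'-V''.$$
The first identity and $S\ge -Ce^{-t}$ give $\int_X|S|\,\omega^n\to0$. For a Type III flow $S$ is bounded, so the second identity gives $\int_X|\alpha|^2\omega^n\to0$.

Since the curvature is bounded, Corollary \ref{cor:1} applies, and Shi's derivative estimate (\cite{Sh}) gives $|\nabla\alpha|\le C$ for $t\ge1$. If $|\alpha|\ge1$ at some point at a time $t\ge 1$, then $|\alpha|\ge1/2$ on a ball of fixed radius, and hence $\int_X|\alpha|^2\omega^n\ge C^{-1}$. So for large $t$ we have $|\alpha|<1$ on all of $X$, and $\ric(\omega)=\alpha-\omega$ is negative definite. Thus $K_X$ is a positive line bundle, and it is ample by Kodaira's embedding theorem.
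\end{proof}

\begin{thebibliography}{99}

\bibitem{C} H.-D. Cao, \emph{Deformation of K\"ahler metrics to K\"ahler-Einstein metrics on compact K\"ahler manifolds}, Invent. Math. 81 (1985), 359--372.

\bibitem{CL} B. Chow and Y. Liao, \emph{A geometric K\"ahler-Ricci flow proof of the Calabi-Yau theorem}, arXiv:2611.12800.

\bibitem{DPS} J.-P. Demailly, T. Peternell and M. Schneider, \emph{K\"ahler manifolds with numerically effective Ricci class}, Compositio Math. 89 (1993), 217--240.

\bibitem{DMV} T.-C. Dinh, G. Marinescu and D.-V. Vu, \emph{Moser-Trudinger inequalities and complex Monge-Amp\`ere equation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 24 (2023), 927--954.

\bibitem{FGS} X. Fu, B. Guo and J. Song, \emph{Geometric estimates for complex Monge-Amp\`ere equations}, arXiv:1706.01527.

\bibitem{GGZ} V. Guedj, H. Guenancia and A. Zeriahi, \emph{Diameter of K\"ahler currents}, arXiv:2310.20482.

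\bibitem{GT} V. Guedj and T. D. T\^o, \emph{K\"ahler families of Green's functions}, J. \'Ec. polytech. Math. 12 (2025), 319--339.

\bibitem{G} B. Guo, \emph{On the K\"ahler Ricci flow on projective manifolds of general type}, arXiv:1501.04239.

\bibitem{GPSS1} B. Guo, D. H. Phong, J. Song and J. Sturm, \emph{Diameter estimates in K\"ahler geometry}, Comm. Pure Appl. Math. 77 (2024), 3520--3556.

\bibitem{GPSS2} B. Guo, D. H. Phong, J. Song and J. Sturm, \emph{Diameter estimates in K\"ahler geometry II: removing the small degeneracy assumption}, Math. Z. 308 (2024), Paper No. 43.

\bibitem{GSS} B. Guo, J. Song and J. Sturm, \emph{A short proof of the uniform Sobolev inequality on K\"ahler spaces}, arXiv:2612.34995.

\bibitem{GSW} B. Guo, J. Song and B. Weinkove, \emph{Geometric convergence of the K\"ahler-Ricci flow on complex surfaces of general type}, arXiv:1505.00705.

\bibitem{H} R. S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982), 255--306.

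\bibitem{JS} W. Jian and J. Song, \emph{Diameter and Ricci curvature estimates for long-time solutions of the K\"ahler-Ricci flow}, arXiv:2101.04277.

\bibitem{Ko} S. Ko\l odziej, \emph{The complex Monge-Amp\`ere equation}, Acta Math. 180 (1998), 69--117.

\bibitem{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{Le} M. Ledoux, \emph{Spectral gap, logarithmic Sobolev constant, and geometric bounds}, Surveys in Differential Geometry IX, International Press, 2004, 219--240.

\bibitem{LTZ} M.-C. Lee, V. Tosatti and J. Zhang, \emph{Gromov-Hausdorff limits of immortal K\"ahler-Ricci flows}, arXiv:2602.19913.

\bibitem{Li} Y. Li, \emph{On collapsing Calabi-Yau fibrations}, J. Differential Geom. 117 (2021), 451--483.

\bibitem{LT} Y. Li and V. Tosatti, \emph{Diameter bounds for degenerating Calabi-Yau metrics}, arXiv:2006.13068.

\bibitem{Pe} P. Petersen, \emph{Riemannian geometry}, 3rd ed., Springer, 2016.

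\bibitem{Sh} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989), 223--301.

\bibitem{ST} J. Song and G. Tian, \emph{The K\"ahler-Ricci flow through singularities}, Invent. Math. 207 (2017), 519--595.

\bibitem{TZh} G. Tian and Z. Zhang, \emph{On the K\"ahler-Ricci flow on projective manifolds of general type}, Chinese Ann. Math. Ser. B 27 (2006), 179--192.

\bibitem{TZl} G. Tian and Z. L. Zhang, \emph{Convergence of K\"ahler-Ricci flow on lower-dimensional algebraic manifolds of general type}, Int. Math. Res. Not. (2016), 6493--6511.

\bibitem{To} V. Tosatti, \emph{Limits of Calabi-Yau metrics when the K\"ahler class degenerates}, J. Eur. Math. Soc. 11 (2009), 755--776.

\bibitem{TZ} V. Tosatti and Y. Zhang, \emph{Infinite-time singularities of the K\"ahler-Ricci flow}, Geom. Topol. 19 (2015), 2925--2948.

\bibitem{Ts} H. Tsuji, \emph{Existence and degeneration of K\"ahler-Einstein metrics on minimal algebraic varieties of general type}, Math. Ann. 281 (1988), 123--133.

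\bibitem{V} D.-V. Vu, \emph{Uniform diameter and non-collapsing estimates for K\"ahler metrics}, J. Geom. Anal. 36 (2026), Paper No. 75.

\bibitem{W} B. Wang, \emph{The local entropy along Ricci flow, Part A: the no-local-collapsing theorems}, arXiv:1706.08485.

\bibitem{Y} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\end{thebibliography}

\end{document}
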